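\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{\it Step~#1.} \emph{#2}\par\nobreak\noindent\ignorespaces}

\title[Approximation of planar $W^{1,1}$ homeomorphisms]{A Short Proof of the Diffeomorphic Approximation\\ of Planar $W^{1,1}$ Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35}
\keywords{Sobolev homeomorphism, approximation, triangulation of polygons}

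\begin{document}

\begin{abstract}
Hencl and Pratelli proved that every planar $W^{1,1}$ homeomorphism is a limit, uniformly and in $W^{1,1}$, of diffeomorphisms and of piecewise affine homeomorphisms. We give a short, elementary and self-contained proof. It rests on a single extension inequality, obtained by cutting triangles off a polygon one at a time.
\end{abstract}

\maketitle

\section{Introduction}

Whether a homeomorphism can be approximated by piecewise affine or smooth homeomorphisms is an old question of geometric topology. For the uniform distance the answer is positive in dimensions two and three, see the book~\cite{Moise}.

The question came back, for Sobolev norms, in nonlinear elasticity. There a deformation is a Sobolev map which has to be one-to-one, and this property is lost under convolution. Ball~\cite{Ball}, following Evans, asked whether every $W^{1,p}$ homeomorphism is nevertheless a strong limit of piecewise affine or smooth ones. An account of this problem is given in~\cite{Hsurvey}.

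In the plane, after partial results in~\cite{M,BMC}, Iwaniec, Kovalev and Onninen~\cite{IKO} gave a positive answer for $1<p<\infty$ by means of $p$-harmonic replacements, and Daneri and Pratelli~\cite{DP} approximated bi-Lipschitz maps together with their inverses. The exponent $p=1$ was settled by Hencl and Pratelli~\cite{HP}. Their geometric method has since been carried over to other function spaces and to limits of homeomorphisms~\cite{Ca,CGSS,PR,DPP}. In dimension four and higher the answer is negative for small $p$~\cite{HV,CHT}, while a positive answer in dimension three has recently been announced~\cite{OAI}.

In this note we give a new proof of the theorem of Hencl and Pratelli.

\begin{thm}[\cite{HP}]\label{main}
Let $\Omega\subseteq\R^2$ be open, let $f\in W^{1,1}(\Omega,\R^2)$ be a homeomorphism onto its image, and let $\eps>0$. Then there is a homeomorphism $f_\eps\in W^{1,1}(\Omega,\R^2)$ of $\Omega$ onto $f(\Omega)$ with
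\[
\|f_\eps-f\|_{W^{1,1}}+\|f_\eps-f\|_{L^\infty}<\eps\,.
\]
It can be chosen to be affine on the triangles of a locally finite triangulation of $\Omega$, and it can also be chosen to be a smooth diffeomorphism. If $f$ extends continuously to $\overline\Omega$, then so does $f_\eps$, with the same values on $\partial\Omega$.
\end{thm}

Let us compare the two proofs. We keep the general scheme of~\cite{HP}: choose a grid, make $f$ piecewise linear on it, and extend to the cells. In~\cite{HP} the extension depends on the behaviour of $Df$ in the cell. A general extension, built from shortest paths in the target polygon, controls $\int|Dh|$ (\cite[Theorem~2.1]{HP}). A second and more delicate one is used where $Df$ is close to a matrix of rank one (\cite[Theorem~3.1]{HP}), and a third one where $Df$ is close to an invertible matrix. The cells must therefore be sorted into classes, and the boundary values of neighbouring cells of different classes must be reconciled. The whole argument takes about sixty pages, and to our knowledge its later versions retain both the shortest paths and the sorting.

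Here all the cells are treated alike. For a rectangle $Q$ with perimeter $P(Q)$, and an injective piecewise linear map $g$ on $\partial Q$, we find a homeomorphic extension $h$ with
\begin{equation}\label{key}
\int_Q|Dh-M|\leq P(Q)\int_{\partial Q}|g'-M\tau|\,,
\end{equation}
where $\tau$ is the unit tangent and $g'$ the tangential derivative. The matrix $M$ is arbitrary, and no smallness is assumed. Both extension theorems of~\cite{HP} are special cases of~\eqref{key}, and the rank of $Df$ plays no role in our proof.

The map $h$ comes from a known construction: triangulate the target polygon by diagonals, and draw the same diagonals in a convex polygon. This device is used by Aronov, Seidel and Souvaine~\cite{ASS} in computational geometry, and by Bellido and Mora-Corral~\cite[Section~5]{BMC} for approximation in H\"older norms. What appears to be new is that it satisfies~\eqref{key}, however many and however thin the triangles are. The other ingredients are versions of known arguments, and we credit them where they occur.

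\subsection{Outline of the proof}

Inequality~\eqref{key} is proved in Section~\ref{sec:ext}. Think of $Q$ as a strictly convex polygon with $g$ linear on each side. Let $\ell_i$ be the length of the $i$-th side, and $v_i$ the variation of $g(x)-Mx$ along it. Cutting off the triangle spanned by the first two sides costs at most $\frac12(\ell_1v_2+\ell_2v_1)$, and replaces these sides by a single one with $\ell\leq\ell_1+\ell_2$ and $v\leq v_1+v_2$. If we go on cutting, each product $\ell_iv_j$ is paid for at most once, so the total cost is at most $\frac12\sum\ell_i\sum v_j$. This is true for every order of the cuts. We may therefore follow an order which is also possible in the target polygon, and this makes $h$ injective.

In Section~\ref{sec:proof} we use Fubini's theorem to split $\Omega$ into rectangles for which the right-hand sides of~\eqref{key}, computed for $f$ and suitable matrices, have a small sum. Then we replace $f$ on their boundaries by an injective linear interpolation, which does not increase this sum, and we extend. The passage from piecewise affine maps to diffeomorphisms is quoted in~\cite{HP} from~\cite{MP}; for completeness we prove this step as well.

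\subsection{Notation and preliminaries}

We write $|M|$ for the operator norm of a matrix and $|E|$ for the area of a set. Integrals over segments are taken with respect to length, and the distance from the empty set is $+\infty$. From plane topology we use the Jordan curve theorem for polygons, winding numbers, and the invariance of domain. We often use that a compact set $K\subseteq X\subseteq\R^2$ has positive distance from every relatively closed subset of $X$ disjoint from it.

A continuous map is \emph{piecewise affine} if its domain is a locally finite union of convex polygons with disjoint interiors, on each of which the map is affine. Joining an interior point of each polygon to all the corners of the family which lie on its boundary, we obtain a locally finite triangulation with the same property.

A \emph{polygon} is the compact region bounded by a simple closed broken line; we allow vertices with angle $\pi$. It is \emph{strictly convex} if all its interior angles are less than $\pi$. A \emph{diagonal} is a segment between two vertices which lies, apart from its ends, in the interior of the polygon. It splits the polygon into two polygons, which meet along it. We need the following classical fact, see~\cite{Meisters}.

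\begin{lemma}\label{ear}
In a polygon with at least four vertices there is a vertex whose two neighbours are joined by a diagonal.
\end{lemma}

\begin{proof}
Let $b$ be a vertex which is an extreme point of the convex hull, and let $a,c$ be its neighbours. If the closed triangle $abc$ contains no further vertex, then $ac$ is a diagonal. Otherwise, let $d$ be one of these further vertices with maximal distance from the line $ac$. No side can enter the part of the open triangle which is farther from that line than $d$, so $bd$ is a diagonal. Thus a diagonal exists. Now take one which cuts off a piece with as few vertices as possible. This piece is a triangle, since otherwise one of its own diagonals would cut off a smaller piece.
\end{proof}

\section{Extension from the boundary of a rectangle}\label{sec:ext}

This section contains the only extension result that we need.

\begin{thm}\label{extension}
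Let $Q$ be a closed rectangle, let $g:\partial Q\to\R^2$ be piecewise linear and injective, and let $M\in\R^{2\times2}$. Then $g$ extends to a piecewise affine homeomorphism $h$ of $Q$ onto the polygon bounded by $g(\partial Q)$, which satisfies~\eqref{key}.
\end{thm}

\begin{proof}
We go from triangles to strictly convex polygons, and from these to $Q$.

\step{1}{An inequality for triangles.}
Let $T$ be a triangle with vertices $z,\,z+\xi,\,z+\zeta$, and let $A\in\R^{2\times 2}$. Then
\begin{equation}\label{triangle}
|T|\,|A|\leq\tfrac12\big(|\xi|\,|A\zeta|+|\zeta|\,|A\xi|\big)\,.
\end{equation}
Indeed, Cramer's rule gives $\det(\xi,\zeta)\,\nu=\det(\nu,\zeta)\,\xi+\det(\xi,\nu)\,\zeta$ for every unit vector $\nu$. Apply $A$ to both sides and recall that $|\det(\xi,\zeta)|=2|T|$.

\step{2}{Strictly convex polygons.}
Let $C$ be a strictly convex polygon with consecutive vertices $z_0,z_1,\dots,z_n=z_0$. Let $\gamma:\partial C\to\R^2$ be injective and linear on each side, and let $\Pi$ be the polygon with vertices $p_i=\gamma(z_i)$. For $1\leq i\leq n$ set
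\begin{equation}\label{lv}
\ell_i=|z_i-z_{i-1}|\,,\qquad v_i=|p_i-p_{i-1}-M(z_i-z_{i-1})|\,.
\end{equation}
We prove by induction on $n$ that $\gamma$ extends to a piecewise affine homeomorphism $k:C\to\Pi$ with
\begin{equation}\label{pairs}
\int_C|Dk-M|\leq\frac12\sum_{i\neq j}\ell_iv_j\,.
\end{equation}
For $n=3$ take the affine extension, and use~\eqref{triangle} with $A=Dk-M$.

Let $n\geq4$. By Lemma~\ref{ear} we can number the vertices so that $p_0p_2$ is a diagonal of $\Pi$. It splits $\Pi$ into the triangle $p_0p_1p_2$ and a polygon $\Pi'$. Since $C$ is strictly convex, $z_0z_2$ splits $C$ into the triangle $T=z_0z_1z_2$ and a strictly convex polygon $C'$ with $n-1$ vertices. On $T$ let $k$ be the affine map with $k(z_i)=p_i$ for $i=0,1,2$. By~\eqref{triangle}, with $z=z_1$,
\[
\int_T|Dk-M|\leq\frac12(\ell_1v_2+\ell_2v_1)\,.
\]
On $C'$ let $k$ be the homeomorphism onto $\Pi'$ given by the inductive hypothesis. The two definitions agree on $z_0z_2$, and their images meet only along $p_0p_2$, so together they form a homeomorphism of $C$ onto $\Pi$. By the triangle inequality, the quantities~\eqref{lv} for the new side $z_0z_2$ are at most $\ell_1+\ell_2$ and $v_1+v_2$. Hence the inductive bound gives
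\[
\int_{C'}|Dk-M|\leq\frac12\Big(\sum_{i\neq j}\ell_iv_j-\ell_1v_2-\ell_2v_1\Big)\,.
\]
The sum of the last two inequalities is~\eqref{pairs}.

\step{3}{The rectangle.}
If the right-hand side of~\eqref{key} is zero, then $g(x)=Mx+c$. In this case $M$ is invertible because $g$ is injective, and we take $h(x)=Mx+c$. So suppose that it is positive.

Put the origin at the centre of $Q$. Let $z_0,z_1,\dots,z_n=z_0$ be consecutive points of $\partial Q$, including the corners, between which $g$ is linear. Let $\|\cdot\|_Q$ be the norm whose unit ball is $Q$. For $t>0$ the points
\[
z_i^t=\frac{z_i}{1+t|z_i|}
\]
lie on the unit circle of the strictly convex norm $\|\cdot\|_Q+t|\cdot|$. They are therefore, in the same order, the vertices of a strictly convex polygon $C_t$. Let $\Phi_t:Q\to C_t$ be the homeomorphism which is linear on each triangle $0z_{i-1}z_i$ and sends $z_i$ to $z_i^t$. As $t\to0$, the matrices $D\Phi_t$ tend uniformly to the identity $I$.

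Step~2 gives an extension $k_t$ of $g\circ\Phi_t^{-1}$ to $C_t$. Then $h_t=k_t\circ\Phi_t$ is a piecewise affine homeomorphism which extends $g$, and
\[
Dh_t-M=\big((Dk_t-M)\circ\Phi_t\big)D\Phi_t+M(D\Phi_t-I)\,.
\]
For the quantities~\eqref{lv} relative to $C_t$ we have $\sum\ell_i\to P(Q)$ and $\sum v_i\to\int_{\partial Q}|g'-M\tau|$. A change of variables and~\eqref{pairs} now give
\[
\limsup_{t\to0}\int_Q|Dh_t-M|\leq\limsup_{t\to0}\int_{C_t}|Dk_t-M|\leq\frac{P(Q)}2\int_{\partial Q}|g'-M\tau|\,.
\]
So $h=h_t$ satisfies~\eqref{key} when $t$ is small.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Throughout this section $\Omega$ and $f$ are as in Theorem~\ref{main}, $\delta:\Omega\to(0,\infty)$ is an arbitrary continuous function, and $\eta>0$ is an arbitrary number.

\begin{definition}
A \emph{grid} is a family of closed rectangles with sides parallel to the axes and disjoint interiors, whose union is $\Omega$ and which is locally finite in $\Omega$. The corners of the rectangles are the \emph{vertices} of the grid. They cut the union $\G$ of the boundaries of the rectangles into closed segments, called \emph{edges}.
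\end{definition}

Two different edges meet at most in a common end. A side of a rectangle may consist of many edges, and we do not ask neighbouring rectangles to have comparable sizes.

\subsection{How to choose the grid}

Because the extension does not depend on the rank of $M$, a plain averaging argument is enough.

\begin{lemma}\label{grid}
There are a grid and matrices $M_Q$, one for each of its rectangles $Q$, such that $f$ is absolutely continuous on every edge, $\diam f(Q)<\min_Q\delta$ for every $Q$, and
\begin{equation}\label{gridest}
\sum_Q\bigg(\int_Q|Df-M_Q|+P(Q)\int_{\partial Q}|f'-M_Q\tau|\bigg)<\eta\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a Borel representative of $Df$. Call a horizontal or vertical line \emph{admissible} if, on its intersection with $\Omega$, the function $|Df|$ is integrable and $f$ is locally absolutely continuous with $f'=Df\,\tau$ almost everywhere. Since $f$ is continuous and in $W^{1,1}$, almost every such line is admissible. After a translation we may thus assume that the countably many lines which contain a side of a dyadic square are all admissible.

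Let $S_1,S_2,\dots$ be the maximal ones among the closed dyadic squares of side at most $1$ contained in $\Omega$. They cover $\Omega$ and have disjoint interiors. They are locally finite in $\Omega$, because all the points of a maximal square of side $s<1$ are within $2\sqrt2\,s$ of $\R^2\setminus\Omega$. It is therefore enough to divide each $S=S_j$, along admissible lines, into finitely many rectangles which are as small as we like and contribute less than $2^{-j}\eta$ to~\eqref{gridest}.

Let $F:S\to\R^{2\times2}$ be continuous and put $w=|Df-F|$. Cut $S$ into $N$ vertical strips of equal width $r$. By Fubini's theorem, each strip $\Sigma$ is crossed from bottom to top by a segment $\sigma$, which lies on an admissible vertical line strictly between its two sides and satisfies $r\int_\sigma w\leq\int_\Sigma w$. Do the same with horizontal strips. These $2N$ segments divide $S$ into $(N+1)^2$ rectangles $Q$, each with $P(Q)\leq8r$. The boundaries of the rectangles cover each segment twice and $\partial S$ once, so
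\[
\sum_{Q\subseteq S}P(Q)\int_{\partial Q}w\leq32\int_Sw+8r\int_{\partial S}w\,,\qquad\sum_{Q\subseteq S}P(Q)^2\leq256\,|S|\,.
\]
Let $M_Q$ be the value of $F$ at the centre of $Q$, and let $\omega_N$ be the largest oscillation of $F$ on one of the rectangles. Since $|Df-M_Q|\leq w+\omega_N$ on $Q$, the contribution of $S$ to~\eqref{gridest} is at most
\[
33\int_Sw+8r\int_{\partial S}w+257\,|S|\,\omega_N\,.
\]
Choose $F$ so that the first term is less than $2^{-j}\eta$. The other two terms, and the size of the rectangles, tend to zero as $N\to\infty$.
\end{proof}

\subsection{How to make $f$ piecewise linear on the grid}

Divide every edge of a grid into finitely many intervals. Let $g:\G\to\R^2$ be linear on each interval and equal to $f$ at its ends. We call $g$ an \emph{interpolation} of $f$. If $f$ is absolutely continuous on an edge $e$, then on each interval of $e$ the vector $g'$ is the mean value of $f'$. Hence
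\begin{equation}\label{jensen}
\int_e|g'-M\tau|\leq\int_e|f'-M\tau|\qquad\text{for every }M\in\R^{2\times2}\,.
\end{equation}

Injective interpolations are constructed in~\cite{DP} and~\cite[Section~4.3]{HP}, and for a single curve in~\cite{BG}. We treat the vertices as in the first two of these papers. To check injectivity we use the empty disc property which makes Gabriel graphs planar, see~\cite{MS}.

\begin{lemma}\label{interp}
Given a grid and a number $d_e>0$ for each edge $e$, there is an injective interpolation $g$ of $f$ with $|g-f|<d_e$ on every edge $e$.
\end{lemma}

\begin{proof}
We first choose the division points, and then prove that $g$ is injective.

\step{1}{The division points.}
For each vertex $V$ take a closed disc $\B_V$ centred at $f(V)$. By local finiteness, we can take these discs so small that they are pairwise disjoint, and that $\B_V$ meets $f(e)$ only if $V$ is an end of the edge $e$.

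Orient each edge $e=VW$ from $V$ to $W$. Let $V'$ be its last point with $f(V')\in\B_V$, and let $W'$ be the first point after $V'$ with $f(W')\in\B_W$. The arc $\Gamma_e=f(V'W')$ joins $\partial\B_V$ to $\partial\B_W$ and meets the interior of no disc. These arcs are pairwise disjoint and locally finite in $f(\Omega)$. So we can take $\rho_e>0$ smaller than the distance from $\Gamma_e$ to the union of the other arcs and of the centres of all the discs.

Among the increasing sequences $V'=X_0,X_1,\dots,X_m=W'$ in $e$ which satisfy $|f(X_i)-f(X_{i-1})|\leq\rho_e$ for all $i$, choose one with minimal $m$. Then
\begin{equation}\label{far}
|f(X_i)-f(X_j)|>\rho_e\qquad\text{whenever }|i-j|\geq2\,,
\end{equation}
for otherwise we could delete the points in between. Divide $e$ at the points $X_0,\dots,X_m$, and let $g$ be the resulting interpolation.

Since $f^{-1}$ is uniformly continuous on $f(e)$, the division of $e$ is as fine as we like if $\B_V$, $\B_W$ and $\rho_e$ are small. Each vertex belongs to at most four edges, so we can achieve $|g-f|<d_e$ on all the edges at once.

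\step{2}{Injectivity.}
Call \emph{nodes} the images of the vertices and of the division points, and \emph{links} the images under $g$ of the intervals. Different points give different nodes, because $f$ is injective. We claim that the closed disc which has a link as a diameter contains no node except the ends of that link.

For the link $f(V)f(V')$, this disc lies in the interior of $\B_V$ apart from the point $f(V')$, and the only node in that interior is $f(V)$. The link $f(W')f(W)$ is analogous. For a link $f(X_{i-1})f(X_i)$, every point of the disc is within $\rho_e$ of both ends. This excludes the nodes outside $\Gamma_e$ by the choice of $\rho_e$, and the other nodes on $\Gamma_e$ by~\eqref{far}. The claim is proved.

Now let $pq$ and $\tilde p\tilde q$ be two different links. The function
\[
L(y)=(y-p)\cdot(y-q)-(y-\tilde p)\cdot(y-\tilde q)
\]
is affine. By the claim, it is negative at $p,q$ and positive at $\tilde p,\tilde q$, except that it vanishes at the common end of the links, if there is one. So two links can only meet at a common end, and $g$ is injective.
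\end{proof}

\subsection{How to smooth a piecewise affine homeomorphism}

The next lemma does not involve $f$, and is needed only for the smooth version of Theorem~\ref{main}. Smoothing results of this kind go back to Munkres~\cite{Mu}, and the Sobolev estimates are due to Mora-Corral and Pratelli~\cite{MP}, who control the inverse as well. Our proof uses two standard tools, a logarithmic cut-off and the mollification of Meyers and Serrin~\cite{MeSe}. A related argument in dimension three can be found in~\cite{OAI}.

\begin{lemma}\label{smooth}
Let $h:\Omega\to\R^2$ be a piecewise affine homeomorphism onto its image. Then there is a smooth diffeomorphism $u:\Omega\to u(\Omega)$ with $|u-h|<\delta$ in $\Omega$ and $\int_\Omega|Du-Dh|<\eta$.
\end{lemma}

\begin{proof}
Fix a locally finite triangulation on whose triangles $h$ is affine.

\step{1}{The vertices.}
Consider one vertex. Up to isometries, the vertex and its image are the origin and $h$ preserves the orientation near it. There $h$ agrees with a positively homogeneous homeomorphism $h_0$ of the plane. In complex notation,
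\[
h_0(e^{t+i\theta})=e^{t+a(\theta)+ib(\theta)}\,,
\]
where $a(\theta)$ and $b(\theta)-\theta$ are continuous and $2\pi$-periodic. On each of the closed sectors determined by the triangles, $a$ and $b$ are smooth and $b'=e^{-2a}\det Dh_0>0$.

Take $t_0<-1$ and smooth functions $\alpha,\beta:\R\to[0,1]$ as follows. We ask that $\alpha=0$ on $(-\infty,t_0]$, $\alpha=1$ on $[-1,\infty)$ and $|\alpha'|\max|a|\leq\frac12$, which is possible if $|t_0|$ is large. We also ask that $\beta=0$ on $(-\infty,t_0-1]$ and $\beta=1$ on $[t_0,\infty)$. Define $H_0(0)=0$ and
\[
H_0(e^{t+i\theta})=\exp\Big(t+\alpha(t)a(\theta)+i\big((1-\beta(t))\theta+\beta(t)b(\theta)\big)\Big)\,.
\]
In the coordinates $(t,\theta)$ this map is $(t+\alpha a,\,b)$ for $t\geq t_0$, and $(t,\,(1-\beta)\theta+\beta b)$ for $t\leq t_0$. Each of these is a bijection of its half-cylinder, with a triangular Jacobian matrix whose diagonal is positive. So $H_0$ is a Lipschitz homeomorphism of the plane, smooth with positive Jacobian on each closed sector. It is the identity near $0$ and equals $h_0$ for $|x|\geq1/e$.

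For small $\rho$, replace $h$ by $\rho H_0(x/\rho)$ in the disc $\{|x|<\rho\}$. The image of the disc is unchanged, so the map remains injective. It changes by $O(\rho)$ uniformly, and its derivative changes by $O(\rho^2)$ in $L^1$. Doing this at every vertex, in small disjoint discs, we get a homeomorphism $H$ with $|H-h|<\delta/2$ and $\int_\Omega|DH-Dh|<\eta/2$.

\step{2}{Mollification.}
Every $x\in\Omega$ is now the centre of a disc made of two closed half-discs, on each of which $H$ is smooth. The two differentials $A_\pm$ at $x$ agree along the common diameter, and their determinants are both positive or both negative. As $A_+-A_-$ has rank at most one, the determinant is affine on the segment from $A_-$ to $A_+$. Hence a small convex neighbourhood of this segment consists of invertible matrices.

We can therefore cover $\Omega$ by open discs $\B_j$, whose concentric triples $3\B_j\subset\subset\Omega$ are locally finite in $\Omega$, so that on $3\B_j$ the derivative $DH$ lies almost everywhere in a compact convex set $K_j$ of invertible matrices. Let $U_j\supseteq K_j$ be an open convex set of invertible matrices. Choose a continuous function $0<\delta_1\leq\delta/2$ such that, for every $j$,
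\begin{equation}\label{sep}
2\delta_1\leq\dist\big(H(\B_j),H(\Omega\setminus2\B_j)\big)\qquad\text{on }\B_j\,.
\end{equation}
Let $\{\psi_k\}$ be a smooth partition of unity subordinate to $\{\B_k\}$, let $H_k$ be a mollification of $H$ at a scale $\sigma_k$, and put $u=\sum_k\psi_kH_k$. Then
\[
Du=\sum_k\psi_k\,DH_k+\sum_k(H_k-H)\otimes D\psi_k\,.
\]
On $\B_k$ we have $H_k\to H$ uniformly and in $W^{1,1}$ as $\sigma_k\to0$. So, if the scales are small, then $|u-H|<\delta_1$ and $\int_\Omega|Du-DH|<\eta/2$. Moreover, on $2\B_j$ the first sum lies in $K_j$, and the second is so small that $Du\in U_j$. By local finiteness, all this puts only finitely many conditions on each $\sigma_k$.

In particular $Du$ is invertible everywhere. Also, $u$ is injective on $2\B_j$, because there $u(y)-u(x)=A(y-x)$, where $A\in U_j$ is the mean value of $Du$ on the segment $xy$. Finally, suppose that $u(x)=u(y)$ for some $x,y\in\Omega$, say with $\delta_1(y)\leq\delta_1(x)$ and $x\in\B_j$. Then $|H(x)-H(y)|<2\delta_1(x)$, so $y\in2\B_j$ by~\eqref{sep}, and $x=y$. Thus $u$ is a diffeomorphism.
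\end{proof}

\subsection{Conclusion of the proof}

We first build the piecewise affine approximation.

\begin{prop}\label{pa}
There is a piecewise affine homeomorphism $h:\Omega\to h(\Omega)$ with $|h-f|<\delta$ in $\Omega$ and $\int_\Omega|Dh-Df|<\eta$.
\end{prop}

\begin{proof}
Take the grid and the matrices of Lemma~\ref{grid}.

\step{1}{Definition of $h$, and the estimates.}
For each rectangle $Q$ let $d_Q>0$ be the distance from $f(Q)$ to the images of the vertices which are not in $Q$. Each edge lies in two rectangles, so Lemma~\ref{interp} gives an injective interpolation $g$ with
\begin{equation}\label{close}
|g-f|<d_Q\quad\text{on }\partial Q\,,\qquad\text{for every }Q\,.
\end{equation}
On each $Q$ let $h$ be the extension of $g|_{\partial Q}$ given by Theorem~\ref{extension} with $M=M_Q$. Then $h$ is continuous and piecewise affine in $\Omega$. The polygon $h(Q)$ has its vertices in $f(Q)$, so it lies in the convex hull of $f(Q)$. Hence $|h-f|\leq\diam f(Q)<\delta$ on $Q$. By~\eqref{key}, \eqref{jensen} and~\eqref{gridest},
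\[
\begin{split}
\int_\Omega|Dh-Df|&\leq\sum_Q\bigg(\int_Q|Df-M_Q|+\int_Q|Dh-M_Q|\bigg)\\
&\leq\sum_Q\bigg(\int_Q|Df-M_Q|+P(Q)\int_{\partial Q}|f'-M_Q\tau|\bigg)<\eta\,.
\end{split}
\]

\step{2}{The map $h$ is injective.}
Fix a rectangle $Q$ and a vertex $V\notin Q$. The loop $f|_{\partial Q}$ has winding number zero around $f(V)$, because it contracts within $f(Q)$. By~\eqref{close}, the linear homotopy from $f|_{\partial Q}$ to $g|_{\partial Q}$ avoids $f(V)$. So $g|_{\partial Q}$ also has winding number zero around $f(V)=g(V)$, and this point lies outside the polygon $h(Q)$.

Let $e$ be an edge not contained in $\partial Q$. Since $Q$ is convex, one end of $e$ is outside $Q$, and $e$ meets $\partial Q$ at most in its other end. The connected set $g(e\setminus\partial Q)$ does not meet $g(\partial Q)$, and it has a point outside $h(Q)$. So it lies entirely outside $h(Q)$.

It follows that the interior of $h(Q)$ is disjoint from $g(\G)$. This interior is open and connected, and its boundary $g(\partial Q)$ lies in $g(\G)$, so it is a connected component of $\R^2\setminus g(\G)$. Different rectangles give different components, because the boundaries are different. Since $h$ is injective on $\G$ and on each rectangle, it is injective on $\Omega$. By the invariance of domain it is a homeomorphism onto its image.
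\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Delta=f(\Omega)$ is open, so the continuous function
\[
\delta_0(x)=\min\Big\{\frac\eps{10}\,e^{-|x|^2},\ \dist(x,\partial\Omega),\ \frac12\dist\big(f(x),\partial\Delta\big)\Big\}
\]
is positive in $\Omega$. Apply Proposition~\ref{pa} and then Lemma~\ref{smooth}, both with $\delta=\delta_0/2$ and $\eta=\eps/4$. Let $f_\eps$ be either the piecewise affine homeomorphism $h$ or the diffeomorphism $u$. In both cases $f_\eps$ is locally Lipschitz, and
\[
|f_\eps-f|<\delta_0\quad\text{in }\Omega\,,\qquad\int_\Omega|Df_\eps-Df|<\frac\eps2\,.
\]
Since $\|\delta_0\|_{L^1}+\|\delta_0\|_{L^\infty}\leq(\pi+1)\eps/10<\eps/2$, the map $f_\eps$ belongs to $W^{1,1}(\Omega,\R^2)$ and satisfies the required estimate. Since $\delta_0\leq\dist(\cdot,\partial\Omega)$, the difference $f_\eps-f$ extends continuously by zero to $\partial\Omega$. This proves the assertion about the boundary values.

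It remains to identify the image. The point $f_\eps(x)$ lies in the same component of $\Delta$ as $f(x)$, so $f_\eps(\Omega)$ is an open subset of $\Delta$ which meets every component. It is also closed in $\Delta$. Indeed, let $f_\eps(x_k)\to y\in\Delta$. The points $f(x_k)$ are bounded, and $\dist(f(x_k),\partial\Delta)\geq\frac23\dist(f_\eps(x_k),\partial\Delta)$, so they stay in a compact subset of $\Delta$. Hence a subsequence of $(x_k)$ converges to some $x\in\Omega$, and $y=f_\eps(x)$. Therefore $f_\eps(\Omega)=\Delta$.
\end{proof}

\begin{remark}
Suppose that $\Omega$ is the interior of a polygon, and that $f$ is continuous and injective on $\overline\Omega$ and piecewise linear on $\partial\Omega$. Then, as in~\cite{HP}, finitely many affine pieces suffice. Indeed, after a piecewise affine change of variables, which Theorem~\ref{extension} provides, $\overline\Omega$ is a square $S$. Divide this one square as in the proof of Lemma~\ref{grid}, with $\delta$ constant. The part of~\eqref{gridest} which comes from $\partial S$ is at most $8r\int_{\partial S}(|f'|+\max|F|)$, and so it still tends to zero. Count the break points of $f|_{\partial S}$ among the vertices, so that every interpolation equals $f$ on $\partial S$. The proofs of Lemma~\ref{interp} and Proposition~\ref{pa} then apply to this finite grid.
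\end{remark}

\end{document}
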